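# Local contractibility of retracts of topological groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A locally connected compact group of finite dimension is a Lie group. We prove a counterpart for retracts: a finite-dimensional Peano continuum which is a retract of a locally compact group is an absolute neighbourhood retract, and is a retract of a compact Lie group. Finite-dimensional Peano continua which are retracts of arbitrary topological groups, or are topological loops, are absolute neighbourhood retracts if and only if their integral Čech cohomology has no divisible torsion.

## 1. Introduction

The solution of Hilbert's fifth problem says that a locally compact group which is finite-dimensional and locally connected is a manifold [MZ]. For compact groups this goes back to von Neumann. One may ask how much of it is inherited by retracts of groups. A retract need not be a manifold, since every compact absolute retract of finite dimension is a retract of a torus. The most one can hope for is an absolute neighbourhood retract (ANR). So the question is whether, for a retract $X$ of a group,
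$$X \text{ finite-dimensional and locally connected}\ \Longrightarrow\ X\text{ is an ANR}. \tag{1}$$

A retract of a group carries a Mal'tsev operation, and for compact spaces Sipacheva proved the converse [Si]. The class therefore contains all compact topological loops, for which see [HS]. Its general topology is studied in [Us] and [GRS], the restrictions on its homotopy groups in [Ta], and the case of CW complexes in [Ca]. We know of no earlier result deducing local contractibility from the hypotheses of (1), even for retracts of compact groups.

We prove (1) for every metric continuum which is a retract of a locally compact group (theorem 5.1). For a finite-dimensional Peano continuum with an arbitrary Mal'tsev operation we isolate the only possible obstruction (theorem 4.3):
$$X\text{ is an ANR}\iff H^*(X)\text{ has no subgroup }\mathbb Z(p^\infty). \tag{2}$$
We have not been able to decide whether such a subgroup can occur, so in this generality (1) is reduced to (2) and not settled. Groups $\mathbb Z(p^\infty)$ are familiar from the orbit spaces of $p$-adic actions, which suggests a link with the Hilbert–Smith problem. A solution of that problem for manifolds is given in [Op]; we do not use it.

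The starting point is that, in the presence of a Mal'tsev operation, local connectivity can be read off from global cohomology. With no assumption on the dimension, a Peano continuum with such an operation satisfies
$$X\text{ is }clc^n\iff H^q(X)\text{ is finitely generated for all }q\le n. \tag{3}$$
Neither an $H$-space structure nor homogeneity gives local contractibility from finitely generated cohomology. The cone over the Hawaiian earring and the homogeneous cohomology manifolds of [Ja] are counterexamples.

Section 2 contains the proof of (3). We test finite generation against infinite products, as Bieri and Eckmann do for groups [BE], but we take the products in the category of sheaves. Section 3 passes from cohomology to homotopy. In section 4 we use Hopf's argument, globally and then locally, to obtain (2). It then remains to exclude divisible torsion for retracts of compact groups. Such torsion does occur in the groups themselves, and cup products cannot detect it, because $\mathbb Z(p^\infty)\otimes\mathbb Z(p^\infty)=0$. In section 5 we detect it in $K$-theory.

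Our references are [Bk] for retracts, [Br] for sheaves and [HM] for compact groups.

### 1.1. Notations

A *continuum* is a nonempty compact connected metric space. It is a *Peano continuum* if it is locally connected, in which case it is locally path-connected. Dimension is covering dimension. $H^*$ is Čech (equivalently, sheaf) cohomology, with integer coefficients unless others are shown. We call $X$ a retract of $Y$ if there are maps $i\colon X\to Y$ and $r\colon Y\to X$ with $ri=\mathrm{id}$.

A space is $LC^n$ if every neighbourhood $U$ of a point contains a neighbourhood $V$ such that all maps $S^k\to V$, $k\le n$, are null-homotopic in $U$. It is $clc^n$ if $V$ can be chosen so that $\widetilde H^k(U)\to\widetilde H^k(V)$ is zero for $k\le n$.

## 2. Local cohomology

**Definition 2.1.** A *Mal'tsev operation* on $X$ is a continuous map $\mu\colon X^3\to X$ with $\mu(x,y,y)=\mu(y,y,x)=x$. A *Mal'tsev continuum* is a continuum with such an operation.

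On a retract of a topological group one may take $\mu(x,y,z)=r(xy^{-1}z)$. On a topological loop one may take $\mu(x,y,z)=(x/(y\backslash y))\cdot(y\backslash z)$.

The aim of this section is the following result.

**Theorem 2.2.** *Let $X$ be a locally connected Mal'tsev continuum and let $n\ge1$. Then $X$ is $clc^n$ if and only if $H^q(X)$ is finitely generated for all $q\le n$.*

*Throughout the section $X$ is as in the theorem.*

Put $P=\mathbb Z^{\mathbb N}$. For an abelian group $A$, let $F(A)\subset A^{\mathbb N}$ consist of the sequences contained in a finitely generated subgroup. The natural map $A\otimes P\to A^{\mathbb N}$ is bijective when $A$ is finitely generated. Passing to the union of the finitely generated subgroups, we see that it is always injective, with image $F(A)$. Moreover $F(A)=A^{\mathbb N}$ if and only if $A$ is finitely generated.

Let $\mathcal H^q$ be the sheaf on $X$ associated with the presheaf $U\mapsto H^q(U)^{\mathbb N}$.

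**Lemma 2.3.** *The space $X$ is $clc^n$ if and only if $\mathcal H^q=0$ for $1\le q\le n$. If $q\ge1$ and $X$ is $clc^{q-1}$, there is an exact sequence*
$$0\to F(H^q(X))\to H^q(X)^{\mathbb N}\to\Gamma(X;\mathcal H^q)\to0 .$$

*Proof.* Clearly $clc^n$ implies that these sheaves vanish. Conversely, let $(V_k)$ be a basis of neighbourhoods of a point inside an open set $U$, and suppose that for each $k$ some $\alpha_k\in H^q(U)$ is nonzero on $V_k$. Then $(\alpha_k)$ has a nonzero germ at that point.

Take an injective resolution $\mathcal I^\bullet$ of the constant sheaf $\mathbb Z$, and put $\mathcal P^\bullet=\prod_{\mathbb N}\mathcal I^\bullet$. This is a complex of injective sheaves whose sections over $U$ have cohomology $H^*(U)^{\mathbb N}$. Its cohomology sheaves are therefore the $\mathcal H^j$. Since $X$ is locally connected, $\mathcal H^0$ is the constant sheaf $P$.

If $\mathcal H^j=0$ for $0<j<q$, the hypercohomology spectral sequence gives an exact sequence
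$$H^q(X;P)\to H^q(X)^{\mathbb N}\to\Gamma(X;\mathcal H^q)\to H^{q+1}(X;P)\to H^{q+1}(X)^{\mathbb N}.$$
The first and last maps are induced by the projections $P\to\mathbb Z$. As $X$ is compact and $P$ is torsion free, $H^j(X;P)=H^j(X)\otimes P$. So these two maps are injective, with images $F(H^q(X))$ and $F(H^{q+1}(X))$. ∎

The Mal'tsev operation enters through the next lemma. Given $e\in X$, write
$$t_x(y)=\mu(y,x,e),$$
so that $t_x(x)=e$ and $t_e=\mathrm{id}$.

**Lemma 2.4.** *Every germ of $\mathcal H^q$ extends to a global section.*

*Proof.* Represent a germ at $e$ by $\alpha\in H^q(U)^{\mathbb N}$, with $U$ an open neighbourhood of $e$. For $x\in X$ the sequence $t_x^*\alpha$ is defined on the neighbourhood $t_x^{-1}(U)$ of $x$. Let $s(x)$ be its germ at $x$. Then $s(e)$ is the given germ.

To see that $s$ is continuous at $x$, choose a path-connected open neighbourhood $W$ of $x$ with $\mu(W\times W\times\{e\})\subset U$. The maps $t_{x'}\colon W\to U$, for $x'\in W$, are all homotopic. Hence they pull $\alpha$ back to one and the same element of $H^q(W)^{\mathbb N}$, and $s|_W$ is the section defined by that element. ∎

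*Proof of theorem 2.2.* Suppose inductively that $X$ is $clc^{q-1}$. By lemma 2.3, $H^q(X)$ is finitely generated if and only if $\Gamma(X;\mathcal H^q)=0$. By lemma 2.4 this happens if and only if $\mathcal H^q=0$, that is, if and only if $X$ is $clc^q$. ∎

In section 4 we shall need one more consequence.

**Corollary 2.5.** *Suppose that $q\ge1$ and that $H^j(X)$ is finitely generated for $j<q$. Then for every neighbourhood $V$ of a point $e$, the kernel $B_V$ of $H^q(X)\to H^q(V)$ is finitely generated.*

*Proof.* Since $X$ is path-connected, each $t_x$ is homotopic to the identity. So every $\alpha\in B_V$ satisfies $\alpha=t_x^*\alpha$, and vanishes on the neighbourhood $t_x^{-1}(V)$ of $x$. Any sequence in $B_V$ thus defines the zero section of $\mathcal H^q$. By theorem 2.2 and lemma 2.3, it spans a finitely generated group. ∎

## 3. Local homotopy

**Fact 3.1.** *Let $X$ be a compact metric space.*

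*(i) If $X$ is $LC^1$ and $clc^{n+1}$, then it is $LC^n$.*

*(ii) If $X$ is $LC^n$ and $\dim X\le n$, then it is an ANR.*

*Proof.* By universal coefficients, $clc^{n+1}$ implies local connectedness up to degree $n$ in integral Vietoris homology (see [Br, chapter V]). Then (i) is Hurewicz's theorem [Hu]; see also [Ne]. For (ii) see [Bk, chapter V]. ∎

The limiting process in the next proof is the classical one of [Hu].

**Proposition 3.2.** *A Mal'tsev continuum which is $clc^2$ is $LC^1$.*

*Proof.* By a *perforated disc* we mean a closed disc from which finitely many open discs, the *holes*, have been removed. The closures of the holes are required to be disjoint and to lie in the interior.

**Claim 1.** *For every $\varepsilon>0$ there is $\delta>0$ with the following property. For every $\eta>0$, each loop of diameter less than $\delta$ extends over a perforated disc so that the image has diameter less than $\varepsilon$ and the boundary of each hole is sent to a set of diameter less than $\eta$.*

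*Proof.* Fix $e\in X$ and a neighbourhood $U'$ of $e$ of diameter less than $\varepsilon$. Choose a connected open $U\ni e$ with $\mu(U\times\{e\}\times U)\subset U'$. The map $(a,b)\mapsto\mu(a,e,b)$ is the inclusion on $U\times\{e\}$ and on $\{e\}\times U$. Hence $\pi_1(U,e)$ has abelian image in $\pi_1(U',e)$.

Choose compact neighbourhoods $K_2\subset K_1\subset K_0\subset U$ of $e$ such that both inclusions $K_{i+1}\subset K_i$ induce zero on $H^1$ and $H^2$. For compact $K$ and any abelian group $A$ there is a natural exact sequence
$$0\to H^1(K)\otimes A\to H^1(K;A)\to\operatorname{Tor}(H^2(K),A)\to0 .$$
It follows that $H^1(U;A)\to H^1(K_2;A)$ is zero for every $A$. Let $V\subset K_2$ be a connected open neighbourhood of $e$.

Given $\eta$, let $N\subset\pi_1(U,e)$ be generated by the conjugates of loops of diameter less than $\eta$, and let $A$ be the abelianization of $\pi_1(U,e)/N$. The map $\pi_1(U,e)\to A$ is the monodromy of a regular covering of $U$ [Sp, theorem 2.5.13]. The class of this covering in $H^1(U;A)$ vanishes on $V$.

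Therefore every loop in $V$ based at $e$ is a product of commutators and an element of $N$. In $U'$ it is then homotopic to an element of $N$, which gives the required extension. The same follows for unbased loops, as $V$ is path-connected. Take for $\delta$ a Lebesgue number of the covering of $X$ by the sets $V$. ∎

Let $\delta_k$ correspond to $2^{-k}\varepsilon$. Extend a loop of diameter less than $\delta_0$ over a perforated disc, with $\eta=\delta_1$. Repeat in each hole with $\eta=\delta_2$, and so on. The part of the resulting map which lies in the closure of a hole of generation $k$ has image of diameter at most $2^{2-k}\varepsilon$.

A point at which the map is not yet defined lies in a nested sequence of holes, one of each generation. We send it to the limit of their images. This gives a continuous extension over the whole disc, with image of diameter at most $4\varepsilon$. ∎

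**Theorem 3.3.** *Let $X$ be a locally connected Mal'tsev continuum and let $n\ge1$. If $H^q(X)$ is finitely generated for $q\le n+1$, then $X$ is $LC^n$. If $X$ has finite dimension, then it is an ANR if and only if $H^*(X)$ is finitely generated.*

*Proof.* Combine theorem 2.2, proposition 3.2 and fact 3.1. For the converse in the last statement, recall that a compact ANR is dominated by a finite polyhedron. ∎

## 4. Divisible torsion

In this section $X$ is a locally connected Mal'tsev continuum of dimension $d<\infty$, so that closed subsets of $X$ have no cohomology above degree $d$.

Fix $e\in X$. The product $xy=\mu(x,e,y)$ has unit $e$. Let $m_N\colon X^N\to X$ be the iterated product, bracketed from the left. A class $\alpha$ is *primitive* if $m_2^*\alpha=pr_1^*\alpha+pr_2^*\alpha$. In that case $m_N^*\alpha=\sum_l pr_l^*\alpha$ for every $N$.

The first lemma is Hopf's argument.

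**Lemma 4.1.** *For every field $k$, the algebra $H^*(X;k)$ is finite-dimensional. If $k$ has characteristic zero or greater than $d+1$, there is no nonzero primitive class of positive even degree.*

*Proof.* Suppose that $j$ is least with $H^j(X;k)$ infinite-dimensional. By the Künneth formula the primitive classes have finite codimension in it. Choose linearly independent primitive classes $\alpha_1,\dots,\alpha_{d+1}$ of degree $j$. The component of $m_{d+1}^*(\alpha_1\cdots\alpha_{d+1})$ in $H^j(X;k)^{\otimes(d+1)}$ is
$$\sum_\sigma\pm\,\alpha_{\sigma(1)}\otimes\dots\otimes\alpha_{\sigma(d+1)}\neq0 .$$
This is impossible, as the degree exceeds $d$.

Similarly, if $\alpha\ne0$ is primitive of positive even degree, then $m_{d+1}^*(\alpha^{d+1})$ has the component $(d+1)!\,\alpha^{\otimes(d+1)}$, which must vanish. ∎

**Lemma 4.2.** *For every $q\ge1$ there is a compact neighbourhood $U$ of $e$ such that the image of $H^q(X)$ in $H^q(U)$ is a torsion group. The group $H^1(X)$ is finitely generated.*

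*Proof.* By lemma 4.1, finitely many classes span $H^q(X)\otimes\mathbb Q$. By continuity they all vanish on some $U$. For $q=1$ the group $H^1(U)$ is torsion free, so $H^1(X)=B_U$ and corollary 2.5 applies. ∎

**Theorem 4.3.** *The space $X$ is an ANR if and only if, for every prime $p$, $H^*(X)$ has no subgroup isomorphic to $\mathbb Z(p^\infty)$.*

*Proof.* Assume that there is no such subgroup. By theorem 3.3 we only have to show that $H^*(X)$ is finitely generated. We begin with an argument in the style of Browder [Bw].

**Claim 2.** *The torsion subgroup of $H^*(X)$ is finite.*

*Proof.* The classes killed by a prime $p$ form a quotient of $H^*(X;\mathbb F_p)$, hence a finite group. The $p$-primary part of $H^*(X)$ is thus a finite sum of cyclic groups and copies of $\mathbb Z(p^\infty)$. By our assumption it is finite.

Let $p>d+1$. By Borel's structure theorem for Hopf algebras, $H^*(X;\mathbb F_p)$ is a tensor product of algebras on one generator. A generator $x$ of even degree would have $x^{p-1}\neq0$, so all generators have odd degree.

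If the $p$-primary part were nonzero, some differential of the Bockstein spectral sequence would be nonzero. The first such differential $\beta$ is a derivation of $H^*(X;\mathbb F_p)$ compatible with the coproduct. Let $x$ be a generator of least degree with $\beta x\ne0$. Then $\beta x$ is primitive of even degree, against lemma 4.1. ∎

Suppose now that $q$ is least such that $A=H^q(X)$ is not finitely generated. By lemma 4.2, $q\geq2$. By the Künneth formula $H^q(X\times X,X\vee X)$ is finitely generated, since $H^1$ is torsion free and only degrees less than $q$ are involved. So the subgroup $A_0\subset A$ of primitive classes has finitely generated quotient, and is not itself finitely generated. By claim 2 it contains a class of infinite order. Hence $q$ is odd, by lemma 4.1.

Take $U$ as in lemma 4.2. The restrictions to $U$ of the classes in $A_0$ have finite orders, and these orders are unbounded. Otherwise a nonzero multiple of $A_0$ would lie in the finitely generated group $B_U$, and $A_0$ would be finitely generated by claim 2.

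Fix $N$ with $N(q-1)>d$. The space $X^N$ is a locally connected Mal'tsev continuum whose cohomology is finitely generated up to degree $q-1$. So it is $clc^{q-1}$, by theorem 2.2. Choose compact neighbourhoods $V\subset V'\subset U$ of $e$ such that

- $m_N(V'^N)\subset U$, and
- $H^{q-1}(V'^N)\to H^{q-1}(V^N)$ is zero.

The group $B_V/B_U$ is torsion and finitely generated. Let $b$ be its order.

Now choose $\alpha\in A_0$ whose restriction to $U$ has order $m>N!\,b^N$. Write $\alpha|_U=\delta y$, where $y\in H^{q-1}(U;\mathbb Z/m)$ and $\delta$ is the integral Bockstein. Since $\alpha$ is primitive, $\delta$ kills the class $m_N^*y-\sum_l pr_l^*y$ on $V'^N$. That class is therefore the reduction of an integral class, and vanishes on $V^N$. As $y^N=0$ for dimensional reasons, we obtain
$$\Big(\sum_l pr_l^*y\Big)^N=0\quad\text{on }V^N. \tag{$\star$}$$

Let $m'$ be the order of $\alpha|_V$. Then $m/m'$ divides $b$, and $m'$ divides the order of $y|_V$. By continuity, $y|_V$ comes from a class $y'$ on a finite polyhedron $K$ for which $(\star)$ already holds on $K^N$. The order of $y'$ is again a multiple of $m'$. Since
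$$H^{q-1}(K;\mathbb Z/m)=\operatorname{Hom}(H_{q-1}(K;\mathbb Z/m),\mathbb Z/m),$$
there is a homology class $z$ such that $\langle y',z\rangle$ is the residue of a positive divisor $c$ of $b$.

As $q-1$ is even, evaluating $(\star)$ on $z\times\dots\times z$ gives $N!\,c^N\equiv0\pmod m$. This contradicts the choice of $m$. ∎

For CW complexes the next statement is due to Cauty [Ca].

**Corollary 4.4.** *Let $Y$ be a finite-dimensional Peano continuum whose cohomology has no divisible torsion. Then $Y$ is a retract of a topological group if and only if it is an ANR and an $H$-space.*

*Proof.* One direction follows from theorem 4.3. For the other, by [Si] it suffices to find a Mal'tsev operation.

We may assume that the multiplication has a strict unit $e$. The map $(a,y)\mapsto(y,ay)$ is a homotopy equivalence of $Y\times Y$ which takes $\{e\}\times Y$ homeomorphically onto the diagonal. Both inclusions are cofibrations, so there is a homotopy inverse relative to these subspaces. Its first coordinate $u$ satisfies $u(y,y)=e$, and $u(y,z)y\simeq z$ relative to the diagonal.

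On $\{x=y\}\cup\{y=z\}$ the map $(x,y,z)\mapsto u(y,z)x$ is thus homotopic to the map prescribed by the Mal'tsev identities. We conclude by the homotopy extension theorem. ∎

**Corollary 4.5.** *Let $Y$ be a finite-dimensional Peano continuum.*

*(i) If $Y$ is acyclic and is a retract of a topological group, then it is an absolute retract.*

*(ii) If $Y$ is a topological loop and its cohomology has no divisible torsion, then it is an ANR homology manifold.*

*Proof.* In both cases $Y$ is an ANR by theorem 4.3. In (i) its fundamental group is abelian and its reduced homology vanishes, so it is contractible.

In (ii), for every path $\gamma$ the homeomorphism $(y,t)\mapsto(\gamma(t)y,t)$ of $Y\times[0,1]$ carries $\{e\}\times[0,1]$ to the graph of $\gamma$. So $Y$ is homologically arc-homogeneous, and a finite-dimensional compact ANR with this property is a homology manifold [By]. ∎

## 5. Retracts of compact groups

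**Theorem 5.1.** *Let $X$ be a finite-dimensional continuum which is a retract of a locally compact group. The following are equivalent:*

*(i) $X$ is locally connected;*

*(ii) $H^1(X)$ is finitely generated;*

*(iii) $X$ is an ANR;*

*(iv) $X$ is a retract of a compact Lie group.*

**Fact 5.2.**

*(i) A connected locally compact group is homeomorphic to the product of some $\mathbb R^n$ and a compact connected group.*

*(ii) A compact connected group is homeomorphic to $(S/\Delta)\times A$. Here $S$ is a product of simply connected simple compact Lie groups, $\Delta$ is a closed central subgroup of $S$, and $A$ is a compact connected abelian group.*

*(iii) If $G$ is a simply connected compact Lie group with fundamental representations $\rho_1,\dots,\rho_s$, then $K^*(G)$ is the exterior algebra on the classes $\beta(\rho_j)\in K^{-1}(G)$ which they define.*

*Proof.* See [MZ, chapter IV], [HM, theorems 9.19 and 9.39] and [Ho], respectively. ∎

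The following lemma is what excludes divisible torsion. It is close to the computations in [HSu].

**Lemma 5.3.** *Let $L$ be a complex line bundle on a compact connected semisimple Lie group $H$, and suppose that $c_1(L)$ has prime power order $q=p^a>1$. Then $(L-1)^{q-1}\ne0$ in $K^0(H)$.*

*Proof.* Write $H=G/C$, with $G$ simply connected and $C$ finite and central. Then $L$ is associated with a character $\chi$ of $C$ of order $q$. Pulling back to a covering, we may assume that $C$ is a $p$-group.

Let $h^*$ be $K$-theory with coefficients in $\mathbb Z/p$. It has an associative unital product for which reduction from $K^*$ is multiplicative [AT]. By Atiyah's completion theorem [At], $h^0(BC)=R(C)/p$. In this ring
$$(\chi-1)^{q-1}=1+\chi+\dots+\chi^{q-1}\neq0 .$$
So it suffices to show that the fibration $G\to E\to BC$, where $E=EC\times_CG\simeq H$, induces an injection $h^*(BC)\to h^*(E)$.

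The group $C$ acts in $\rho_j$ through a character $\chi_j$. Put $n_j=\dim\rho_j$. Since $\det\rho_j=1$, we have $\chi_j^{n_j}=1$. Thus either $\chi_j=1$ or $p$ divides $n_j$.

The map $\rho_j$ trivializes over $E$ the bundle associated with $\chi_j^{\oplus n_j}$. It therefore defines a relative class in $K^0(BC,E)$. The image of this class in $K^0(BC)$ is $\pm n_j(\chi_j-1)$, which is zero modulo $p$. Hence its reduction is the coboundary of some $x_j\in h^{-1}(E)$. Because $h^{-1}(\mathrm{pt})=0$, the class $x_j$ restricts on the fibre to the reduction of $\pm\beta(\rho_j)$.

By fact 5.2(iii), the products $x_{j_1}\cdots x_{j_l}$ with $j_1<\dots<j_l$, including the empty product, restrict to a basis of $h^*(G)$. By the Leray–Hirsch theorem they form a basis of $h^*(E)$ over $h^*(BC)$. ∎

*Proof of theorem 5.1.* After a translation, $X$ lies in the identity component of the group. By fact 5.2(i) it is a retract of the product of a cube and a compact connected group. A cube is a retract of a torus, so $X$ is a retract of a compact connected group $G$. Since $X$ is metrizable, the retraction factors through a metrizable quotient of $G$, and we may assume that $G$ is metrizable.

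Identify $G$ with $G'\times A$, where $G'=S/\Delta$, as in fact 5.2(ii). We may assume that a base point of $X$ goes to the identity. Put $d=\dim X$.

The implication (iv)⇒(i) is clear, and (i)⇒(ii) is lemma 4.2.

*(ii)⇒(i).* The character group $\hat A=H^1(A)$ has finitely generated free image in $H^1(X)$. Splitting off this image, we get $A=T\times A_1$, where $T$ is a torus and every character of $A_1$ is null-homotopic on $X$. The based lifts of these characters to $\mathbb R$ give a lift of $X\to A_1$ to the locally convex space $\mathfrak a=\operatorname{Hom}(\hat A_1,\mathbb R)$. So $X$ is a retract of
$$Z=G'\times T\times\mathfrak a ,$$
which is locally connected.

*(i)⇒(iii).* Since (i) implies (ii), we have maps $i\colon X\to Z$ and $r\colon Z\to X$ with $ri=\mathrm{id}$.

**Claim 3.** *The group $H^2(X)$ is finitely generated.*

*Proof.* The group $G'$ is an inverse limit of connected semisimple Lie groups. Hence $H^1(G')=0$, the group $H^2(G')$ is torsion, and $H^2(Z)=H^2(G')\oplus H^2(T)$. As $i^*$ is onto, it is enough to prove that the torsion subgroup of $H^2(X)$ is finite.

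Let $L$ be a line bundle on $X$ whose Chern class has prime power order $q>1$. Since $X$ is an inverse limit of polyhedra of dimension at most $d$, we have $(L-1)^{d+1}=0$. The restriction of $r^*L$ to $G'$ has Chern class of order $q$ and satisfies the same relation. By continuity it comes from a bundle with these two properties on a semisimple Lie quotient of $G'$. Lemma 5.3 gives $q\le d+1$.

So the torsion of $H^2(X)$ has bounded exponent. For each prime $p$ only finitely many classes are killed by $p$, by lemma 4.1. The claim follows. ∎

By theorem 3.3, $X$ is $LC^1$. So $\pi_1(X)$ is finitely generated, and it is abelian because $X$ is an $H$-space. Let $\pi\colon X_0\to X$ be a finite connected covering with $\pi_1(X_0)\cong\mathbb Z^l$. Choose a based map $\tau$ from $X_0$ to the torus $T^l$ which induces an isomorphism of fundamental groups.

Let $f\colon X_0\to G'$ be the first component of $i\pi$. Multiplying together the images under $f$ of $l$ generating loops, we obtain a map $\varphi\colon T^l\to G'$ such that $\varphi\tau$ and $f$ agree on $\pi_1$. The map $x\mapsto\varphi(\tau x)^{-1}f(x)$ is then trivial on $\pi_1$. It lifts compatibly to all the finite coverings $S/\Delta'\to G'$, with $\Delta'$ open in $\Delta$, and hence to their inverse limit $S$.

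Consequently $\pi=ri\pi$ factors as
$$X_0\longrightarrow Y=S\times T^l\times T\times\mathfrak a\longrightarrow X .$$
Pull the covering $\pi$ back along $Y\to X$. Then $X_0$ is a retract of a component of the pullback. This component is a finite connected covering of $Y$, so it is homeomorphic to $S\times T'\times\mathfrak a$ for some torus $T'$.

In particular $X_0$ is a locally connected Mal'tsev continuum of dimension $d$, and $H^*(X_0)$ is a direct summand of $H^*(S\times T')$. The latter group is the direct limit, along split injections, of the cohomology groups of the finite subproducts. It is therefore a direct sum of cyclic groups, and has no subgroup $\mathbb Z(p^\infty)$. By theorem 4.3, $X_0$ is an ANR. So is $X$, which is locally homeomorphic to it.

*(iii)⇒(iv).* As $X$ is an ANR, the retraction $G\to X$ factors up to homotopy through a Lie quotient $H$ of $G$. So there are maps $j\colon X\to H$ and $s\colon H\to X$ with $sj\simeq\mathrm{id}$. Embed $X$ in a torus $T^M$, and use this embedding together with $j$ to embed $X$ in $H\times T^M$. The map $s\circ pr_1$ is defined on the whole group and is homotopic on $X$ to the identity. By the homotopy extension theorem it is homotopic to a retraction. ∎

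**Remark 5.4.** The last step shows that every finite-dimensional compact ANR which is homotopy dominated by a compact Lie group is a retract of one. Hence the finite-dimensional Peano continua which are retracts of locally compact groups are exactly the finite-dimensional connected compact ANRs homotopy dominated by compact Lie groups.
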